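\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[definition]{Remark:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\rme}{\mathrm{e}}
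\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{R_{\min}}
\newcommand{\inner}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title{Floquet exponents and the minimal data rate for exponential stabilization of control-affine systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a control-affine system and an equilibrium of its drift, we determine the smallest data rate that permits local stabilization with a prescribed exponential decay and with tolerance to small disturbances. No controllability, accessibility or hyperbolicity is assumed, so that bilinear and nonholonomic systems are included. If a certain Lie algebra is reductive, the rate is a sup-inf of sums of Floquet exponents. In general, it is the largest escape rate on an orbit of an associated affine group.
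\end{abstract}

\section{Introduction}

In this paper, we determine how much information per unit of time a controller must receive in order to stabilize a control-affine system at an equilibrium with decay rate greater than a given $\alpha\geq0$. For a linear system $\dot x=Ax+Bu$ which admits such a decay, the answer is the data-rate theorem: the threshold is $\sum_i(\operatorname{Re}\mu_i+\alpha)^+$, where the $\mu_i$ are the eigenvalues of $A$; see \cite{HOV,NEv,TMi} and, for the formulation in terms of stabilization entropy, Colonius \cite{Col}. Nair, Evans, Mareels and Moran \cite{NEMM} proved the corresponding local result for nonlinear systems with controllable linearization and small inputs. Two basic classes lie outside this theory: nonholonomic systems, whose linearization is not stabilizable, and bilinear systems, whose linearization contains no control at all. Their stabilization with full state information has been studied at length, see, e.g., \cite{CK1,Gru,Zuy}. For their data rate, the general results known to us are upper bounds by Lipschitz constants and lower bounds by divergences \cite{Col,CHa}, and these do not match in general.

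For the related problem of keeping the state in a given set, periodic trajectories with controllable linearization yield an upper bound \cite{Kaw}, which is exact on uniformly hyperbolic control sets \cite{DS1}. Da Silva and Kawan \cite{DSK} computed the Lyapunov exponents of invariant systems on flag manifolds from the polar exponent on the group, and they derived a lower bound for the invariance entropy of chain control sets with trivial center spectrum. Our starting point is their idea of reading information rates from the polar decomposition of a right-invariant system. For the stabilization problem, it leads to an exact formula.

The formula involves two objects. The first is the bilinear system $\dot x=A(v)x$ obtained by linearizing along all controls $v$ which leave the equilibrium at rest. The second is the smallest invariant subspace $W$ of this system that contains the values of the control vector fields and of their pairwise brackets. We prove that the minimal data rate is
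\begin{equation}\label{eq_main}
 \Rm(\alpha)=\sup_{x\in\R^d}\ \inf\Bigl\{\sum_{i=1}^d(\lambda_i(v)+\alpha)^+\ :\ v\mbox{ periodic},\ x\in E_\alpha(v)+W\Bigr\},
\end{equation}
where the $\lambda_i(v)$ are the Floquet exponents and $E_\alpha(v)$ is the space of initial values with exponent less than $-\alpha$. The only hypothesis is that the Lie algebra induced on $\R^d/W$ is reductive. It holds for all systems whose control vector fields are independent at the equilibrium, and for all irreducible bilinear systems. Formula \eqref{eq_main} shows that inputs vanishing at the equilibrium can lower the rate far below the classical one, down to the bound given by the trace. Without reductivity \eqref{eq_main} may fail, and we prove a second, less explicit formula which is valid for every system. Our definition of stabilization asks for tolerance to small decaying disturbances. For bilinear systems this requirement does not affect the rate, but we do not claim the same for nonlinear systems.

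Several tools are borrowed: zooming quantizers \cite{BLi}, the tracking of uncertainty sets \cite{Sav}, the generation of brackets by fast oscillations \cite{SLi,Zuy}, random coverings \cite{Rog}, and weighted covers in the manner of Bowen \cite{Bow,HZh}. The main new steps are a closing lemma and a localization of the entropy to single orbits. The closing lemma is related to the passage from singular values to eigenvalues in \cite{AMS,BSe}, but it also places a \emph{prescribed} vector in the stable space.

We proceed as follows. Section \ref{sec_sys} defines the minimal data rate and an entropy built from the $1$-jets of the vector fields. In Section \ref{sec_red}, the two are shown to be equal. Section \ref{sec_closing} contains the closing lemma. In Section \ref{sec_floquet}, we prove \eqref{eq_main} and simplify it under a rank condition on projective space. Examples are discussed in Section \ref{sec_ex}. Section \ref{sec_orbits} treats arbitrary systems. An appendix collects the facts on singular values and algebraic groups that we need.

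{\bf Notation:} We put $a^+:=\max(a,0)$ and $\inf\emptyset:=\infty$. Logarithms are natural, and $D$ is the closed unit ball of $\R^d$. For a matrix $g$ with singular values $\sigma_i(g)$, we write $\omega(g):=\prod_i\max(1,\sigma_i(g))$. The projective space of a vector space $V$ is $\PP V$.

\section{Control systems and data rates}\label{sec_sys}

\subsection{Coder-controllers}

We consider the system
\begin{equation}\label{eq_cas}
 \dot x(t)=f_0(x(t))+\sum_{i=1}^mu_i(t)f_i(x(t))+\zeta(t),\qquad u\in\UC,
\end{equation}
with $\CC^1$-vector fields $f_i$ on $\R^d$ and $f_0(0)=0$. Here $\UC$ consists of the measurable functions with values in a compact convex set $U\subset\R^m$ with $0\in\inner U$, and $\zeta$ is a measurable disturbance. Only the germs of the $f_i$ at $0$ will matter, so we may assume that their derivatives are bounded. The solutions for $\zeta=0$ are denoted by $\varphi(t,x,u)$.

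A \emph{coder-controller} with period $\tau>0$ has finite alphabets $\ZC_0,\ZC_1,\ldots$. At time $j\tau$, the coder selects $z_j\in\ZC_j$ as a function of $x|_{[0,j\tau]}$. The controller then selects the control on $[j\tau,(j+1)\tau)$ as a function of $z_0,\ldots,z_j$. These functions are arbitrary. The \emph{rate} is $\limsup_n\frac1{n\tau}\sum_{j<n}\log\#\ZC_j$.

\begin{definition}\label{def_rate}
For $\alpha\geq0$, the minimal data rate $\Rm(\alpha)$ is the infimum of all $R$ for which there are $\beta>\alpha$ and $\tau,M,\ep,r_0>0$ with the following property. For each $r\in(0,r_0]$ there is a coder-controller with period $\tau$ and rate at most $R$ such that
\begin{equation*}
 |x(0)|\leq r,\quad |\zeta(t)|\leq\ep r\rme^{-\beta t}\ \ \forall t\geq0\qquad\Rightarrow\qquad |x(t)|\leq Mr\rme^{-\beta t}\ \ \forall t\geq0.
\end{equation*}
\end{definition}

Thus $\Rm(0)$ is the threshold for exponential stabilization. The controls are bounded but need not tend to zero.

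\subsection{The first approximation}

Put $b_i:=f_i(0)$, $A_i:=(\rmd f_i)_0$ and
\begin{equation*}
 Bu:=\sum_{i=1}^mu_ib_i,\qquad A'(u):=\sum_{i=1}^mu_iA_i,\qquad A(u):=A_0+A'(u).
\end{equation*}
Let $\Phi_u(t)$ be the fundamental matrix of $\dot x=A(u(t))x$. The set $\UC$ is compact and metrizable in the weak$^*$-topology, and $\Phi_u(t)$ is continuous in $(t,u)$, see \cite[Ch.~4]{CKl}. The control values that fix the origin form the set $U_0:=U\cap\ker B$, which spans $\ker B$. We write $\UC_0$ for the controls with values in $U_0$ and $\PC$ for the periodic ones among them. Let
\begin{equation*}
 W_0:=\operatorname{span}\{b_i,\ A_jb_i-A_ib_j\ :\ 1\leq i,j\leq m\}.
\end{equation*}
Note that $A_jb_i-A_ib_j=[f_i,f_j](0)$. Let $W$ be the smallest subspace that contains $W_0$ and is invariant under all $A(u)$, $u\in U_0$. A bar indicates objects induced on $\bar V:=\R^d/W$.

For $v\in\PC$, let $\lambda_1(v)\geq\ldots\geq\lambda_d(v)$ be the Floquet exponents, i.e., the numbers $\frac1T\log|\mu|$, where $T$ is a period and $\mu$ runs through the eigenvalues of $\Phi_v(T)$ with multiplicities. We put
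\begin{equation*}
 \Sigma_\alpha(v):=\sum_{i}(\lambda_i(v)+\alpha)^+,\qquad E_\alpha(v):=\Bigl\{x:\lim_{t\to\infty}\frac1t\log|\Phi_v(t)x|<-\alpha\Bigr\}.
\end{equation*}
This space is a sum of generalized eigenspaces of $\Phi_v(T)$, so its image in $\bar V$ is the corresponding space $\bar E_\alpha(v)$ of the quotient system.

The \emph{first approximation} of \eqref{eq_cas} is the family of affine maps
\begin{equation*}
 \AC_T:=\{x\mapsto\Phi_v(T)x+w\ :\ v\in\UC_0,\ w\in W\},\qquad T\geq0.
\end{equation*}
We have $\AC_{T'}\circ\AC_T\subset\AC_{T+T'}$, and $\AC_T$ is invariant under the rescalings $\psi\mapsto r\psi(\cdot/r)$. Let $N(T,\beta)$ be the least cardinality of a set $\SC\subset\AC_T$ such that each $x\in D$ satisfies $|\psi(x)|\leq\rme^{-\beta T}$ for some $\psi\in\SC$. Composition and rescaling give
\begin{equation}\label{eq_submult}
 N(nT,\beta)\leq N(T,\beta)^n.
\end{equation}
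The \emph{entropy} of the first approximation is
\begin{equation*}
 h(\alpha):=\inf_{\beta>\alpha}\ \inf_{T>0}\ \frac1T\log N(T,\beta).
\end{equation*}

\subsection{Blocks and null sets}

For upper bounds it is convenient to mix maps of different lengths. Fix $\beta>0$ and $R\geq0$. A \emph{block} of length $T>0$ is a map $\chi=\rme^{\beta T}\psi$ with $\psi\in\AC_T$; the length is part of the data. Blocks can be composed, and their lengths add up. A block $\chi$ \emph{serves} $x$ if $|\chi(x)|<1$. A countable family of blocks serves a set if each point of the set is served by a member. The \emph{weight} of the family is $\sum\rme^{-RT}$, summed over its members. A set is \emph{null} if it is served by families of arbitrarily small weight. Subsets and countable unions of null sets are null, and the set of all points served by a family is open.

\begin{lemma}\label{lem_kraft}
If $D$ is null, then $h(\alpha)\leq R$ for all $\alpha<\beta$.
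\end{lemma}

\begin{proof}
Take a finite family of weight at most $1$ serving $D$, with lengths at most $T^*$. For $t>0$, consider the words in its members whose total length reaches $t$ for the first time with the last letter. The corresponding compositions serve $D$. No such word is a prefix of another, so their total weight is at most $1$. Their lengths are at most $t+T^*$, hence there are at most $\rme^{R(t+T^*)}$ of them. Prolong the underlying affine maps to length $t+T^*$ with the control $v=0$. Each $x\in D$ is then sent by one of them to a point of norm at most $C\rme^{-\beta t}$, with $C$ independent of $t$. Thus $N(t+T^*,\beta')\leq\rme^{R(t+T^*)}$ for $\alpha<\beta'<\beta$ and large $t$.
\end{proof}

\section{Reduction to the first approximation}\label{sec_red}

In this section, we prove that $\Rm=h$. As long as a solution with $\zeta=0$ is of size $O(r)$, $r\to0$, it satisfies
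\begin{equation}\label{eq_lin}
 \dot x=Bu+A(u)x+o(r).
\end{equation}
We will also use that, on a bounded time interval, integration by parts gives
\begin{equation}\label{eq_parts}
 \int_0^tA'(\dot p)y\,\rmd s=O(r^2)\qquad\mbox{if } p,\ y,\ \dot y \mbox{ are } O(r).
\end{equation}

The first lemma shows that a control which keeps one solution small acts like an element of the first approximation.

\begin{lemma}\label{lem_approx}
For all $\tau,M,\eta>0$ there is $r_1>0$ with the following property. If $r\leq r_1$, and if $u\in\UC$ and $x\in\R^d$ satisfy $|\varphi(t,x,u)|\leq Mr$ on $[0,\tau]$, then there is $\psi\in\AC_\tau$ with
\begin{equation*}
 |\varphi(\tau,y,u)-\psi(y)|\leq\eta r\qquad\mbox{for all } |y|\leq Mr.
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $(r,u,x)$ with $r\to0$ and $u\to v$ in the weak$^*$-topology. We omit the index. By Gronwall's lemma, all solutions for the control $u$ that start in $MrD$ are $O(r)$ on $[0,\tau]$. By \eqref{eq_lin} we have $B\int_0^tu=O(r)$, so we may take $v\in\UC_0$. Put $z(t):=\varphi(t,0,u)$. Subtracting the equations \eqref{eq_lin} for two solutions, we find, uniformly for $|y|\leq Mr$,
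\begin{equation*}
 \varphi(\tau,y,u)-z(\tau)=\Phi_u(\tau)y+o(r)=\Phi_v(\tau)y+o(r).
\end{equation*}
To reach a contradiction, it remains to show that $\bar z(\tau)=o(r)$.

Write $u=u^0+\dot p$ with $u^0(t)\in\ker B$, $p(t)\in(\ker B)^\perp$ and $p(0)=0$. Then $p=O(r)$, and $y:=z-Bp$ satisfies $y=O(r)$ and $\dot y=O(r)$. Modulo $W$,
\begin{equation*}
 \dot z\equiv A(u^0)z+A'(\dot p)Bp+A'(\dot p)y+o(r).
\end{equation*}
Since $A_ib_j\equiv A_jb_i$, the second term is congruent to the derivative of $\frac12A'(p)Bp=O(r^2)$. The integral of the third term is $O(r^2)$ by \eqref{eq_parts}. As $A(u^0)$ preserves $W$, we obtain $\bar z(t)=\int_0^t\bar A(u^0)\bar z\,\rmd s+o(r)$, and Gronwall's lemma yields $\bar z=o(r)$.
\end{proof}

For the converse, call an affine map $\psi$ \emph{realizable in time $T$} if for all $\eta,\varrho>0$ there is $M$ such that for each sufficiently small $r$ there are $u\in\UC$ and $T'\in[T,T+\eta]$ with
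\begin{equation*}
 \max_{0\leq t\leq T'}|\varphi(t,rx,u)|\leq Mr,\qquad|\varphi(T',rx,u)-r\psi(x)|\leq\eta r\qquad\mbox{for all }|x|\leq\varrho.
\end{equation*}
A composition of realizable maps is realizable, and the times add up.

\begin{lemma}\label{lem_real}
There are $T_0\geq0$ and $g_0\in\Gl(d,\R)$ such that $g_0\circ\psi$ is realizable in time $T+T_0$ for all $T\geq0$ and $\psi\in\AC_T$.
\end{lemma}

\begin{proof}
For $v\in\UC_0$, the control $u=v$ shows that $\Phi_v(T)$ is realizable in time $T$. Fix $\kappa>0$ such that $U$ contains the ball of radius $\kappa$.

\emph{Step 1}: We prove that translations by elements of $W_0$ are realizable in time $0$.

The translation by $sb_i$ is realized by the constant control $\kappa\operatorname{sgn}(s)e_i$ on an interval of length $|s|r/\kappa$. Next consider $s[f_i,f_j](0)$, where $i\neq j$ and, by antisymmetry, $s>0$. Let $\theta\in(0,1)$ be small and $L:=2s/(\kappa\theta)$. We take $u=\dot p$, where $p$ moves with speed $\kappa$ from $0$ straight to $Lre_i$, then follows the circle
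\begin{equation*}
 Lr\Bigl(e_i\cos\frac{\kappa t}{Lr}+e_j\sin\frac{\kappa t}{Lr}\Bigr),\qquad0\leq t\leq\theta,
\end{equation*}
and finally returns straight to $0$. This takes time $T'=\theta+O(r)$. Here and below, the symbols $O$ and $o$ refer to $r\to0$ with $\theta$ fixed. For the solution $x(t)$ starting at $rx_0$, $|x_0|\leq\varrho$, put $y:=x-Bp$. Gronwall's lemma shows that $y$ and $\dot y$ are $O(r)$, and by \eqref{eq_lin}
\begin{equation*}
 \dot y=A_0y+A_0Bp+A'(\dot p)y+A'(\dot p)Bp+o(r).
\end{equation*}
The integrals over $[0,t]$ of the second and third terms are $O(r^2)$, because $p$ has mean zero on the circle and by \eqref{eq_parts}. The fourth term is $\sum_{k,l}\dot p_kp_lA_kb_l$. On the circle, $\dot p_jp_i$ has mean $\kappa Lr/2$, $\dot p_ip_j$ has mean $-\kappa Lr/2$, and the diagonal terms have mean zero. Hence
\begin{equation*}
 y(t)=rx_0+\frac{t}{\theta}\,rs[f_i,f_j](0)+\int_0^tA_0y+o(r),\qquad 0\leq t\leq T'.
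\end{equation*}
It follows that $|y|\leq Cr$ for small $r$, with $C$ independent of $\theta$. Therefore $x(T')=y(T')$ differs from $rx_0+rs[f_i,f_j](0)$ by at most $C\|A_0\|\theta r+o(r)$. Since $\theta$ is arbitrary, Step 1 is complete.

\emph{Step 2}: We pass from $W_0$ to $W$, as in the theory of switched linear systems \cite{SGL}.

Choose $v\in\UC_0$ and times $0\leq t_1\leq\ldots\leq t_n=:T_0$ such that the subspace $W_1:=\sum_j\Phi_v(t_j)^{-1}W_0$ of $W$ has maximal dimension, and put $g_0:=\Phi_v(T_0)$. By maximality, $g_0W_1$ contains $\Phi_{v'}(t)^{-1}W_0$ for all $v'\in\UC_0$ and $t\geq0$. The span of these spaces contains $W_0$ and is invariant under $\rme^{-tA(u)}$ for all $u\in U_0$, $t\geq0$. So it contains $W$, and $W_1=W$. Inserting translations by elements of $W_0$ at the times $t_j$, we thus realize $x\mapsto g_0(x+w)$ in time $T_0$ for every $w\in W$. Composition with $\Phi_{v'}(T)$, $v'\in\UC_0$, concludes the proof.
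\end{proof}

\begin{theorem}\label{thm_red}
For every system \eqref{eq_cas} and every $\alpha\geq0$ we have $\Rm(\alpha)=h(\alpha)$. In particular, $\Rm$ depends only on $U$ and on the $1$-jets of $f_0,\ldots,f_m$ at $0$.
\end{theorem}

\begin{proof}
\emph{Step 1}: We prove that $\Rm(\alpha)\leq h(\alpha)$.

Let $R>h(\alpha)$. Choose $\beta_1>\beta>\alpha$ and $T$ with $N(T,\beta_1)\leq\rme^{RT}$. By \eqref{eq_submult}, there are at most $\rme^{RnT}$ maps $\psi\in\AC_{nT}$ such that each $x\in D$ is sent into $\rme^{-\beta_1nT}D$ by one of them. Put $\tau:=nT+T_0+1$, and fix $n$ so large that $\|\rme^{A_0}g_0\|\rme^{-\beta_1nT}\leq\frac14\rme^{-\beta\tau}$. We realize each $g_0\circ\psi$ with sufficient accuracy and continue with $u=0$ up to time $\tau$. This gives $M'$ and, for every small $r$, a list of at most $\rme^{R\tau}$ controls such that each $x\in rD$ satisfies
\begin{equation*}
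 \max_{0\leq t\leq\tau}|\varphi(t,x,u)|\leq M'r,\qquad|\varphi(\tau,x,u)|\leq\tfrac12\rme^{-\beta\tau}r
\end{equation*}
for some $u$ in the list. If $\ep$ is small, a disturbance bounded by $\ep r$ changes these solutions by at most $\frac12\rme^{-\beta\tau}r$. At time $j\tau$, the coder uses the list for the radius $r\rme^{-\beta j\tau}$ and sends the number of a suitable control. This satisfies Definition \ref{def_rate} with $M=(M'+1)\rme^{\beta\tau}$.

\emph{Step 2}: We prove that $h(\alpha)\leq\Rm(\alpha)$.

Let $R,\beta,\tau,M,\ep$ be as in Definition \ref{def_rate}, and let $L$ be a Lipschitz constant in $x$ for the right-hand side of \eqref{eq_cas}. Choose $\eta$ with $(\tau^{-1}+L)\eta\leq\ep\rme^{-\beta\tau}$. Fix $r\leq\min(r_0,r_1)$, with $r_1$ from Lemma \ref{lem_approx}, and the corresponding coder-controller. Put $\varrho_j:=r\rme^{-\beta j\tau}$.

Suppose that the symbols $z_0,\ldots,z_j$ occur for some admissible initial state and disturbance, and let $u$ be the control they produce on the next interval. Since $\zeta=0$ is admissible on that interval, $u$ satisfies the hypothesis of Lemma \ref{lem_approx} at the radius $\varrho_j$. We fix a map $\psi_{z_0\ldots z_j}\in\AC_\tau$ as in that lemma.

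Given $x(0)\in rD$, we now define the disturbance recursively. If $y=x(j\tau)$, put $\Delta:=\psi_{z_0\ldots z_j}(y)-\varphi(\tau,y,u)$, so that $|\Delta|\leq\eta\varrho_j$. The path
\begin{equation*}
 x(j\tau+t):=\varphi(t,y,u)+\frac t\tau\Delta,\qquad0\leq t\leq\tau,
\end{equation*}
solves \eqref{eq_cas} with $|\zeta|\leq(\tau^{-1}+L)\eta\varrho_j\leq\ep\varrho_{j+1}$. This disturbance is admissible, and $x((j+1)\tau)=\psi_{z_0\ldots z_j}(y)$. Consequently $x(n\tau)$, which has norm at most $Mr\rme^{-\beta n\tau}$, is the image of $x(0)$ under an element of $\AC_{n\tau}$ depending only on $z_0,\ldots,z_{n-1}$. After rescaling, we get $N(n\tau,\beta')\leq\prod_{j<n}\#\ZC_j$ for $\alpha<\beta'<\beta$ and large $n$. Hence $h(\alpha)\leq R$.
\end{proof}

\begin{remark}
For a bilinear system, $f_i(x)=A_ix$, we have $U_0=U$, $W=\{0\}$ and $\varphi(\tau,\cdot,u)\in\AC_\tau$. Then Step 2 works with $\Delta=0$, and $\Rm$ does not change if $\zeta=0$ is imposed in Definition \ref{def_rate}.
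\end{remark}

\section{Invariant systems on reductive groups}\label{sec_closing}

In this section, $u\mapsto A(u)$, $u\in U_0$, is any affine family of endomorphisms of a Euclidean space $V$. We assume that the Lie algebra $\fg$ it generates is \emph{reductive}, i.e., $\fg=\fz\oplus\fs$ with $\fz$ central and $\fs$ semisimple. The symbols $\Phi_v$, $\Sigma_\alpha$ and $E_\alpha$ refer to this family.

\subsection{Semisimple theory}

The matrices $\Phi_v(t)$ solve a right-invariant system on the connected Lie group $G\subset\Gl(V)$ with Lie algebra $\fg$. They form a semigroup $S$. Whether or not $\fg$ is reductive, the set
\begin{equation*}
 \RC:=\{\Phi_v(t):v\in\UC_0,\ 0\leq t\leq1\}
\end{equation*}
has nonempty interior in the Lie group topology of $G$, see \cite{JSu}.

We have $G=\exp(\fz)G_s$, where $G_s$ is the connected subgroup with Lie algebra $\fs$. Being linear, $G_s$ has finite center. We recall the following facts from \cite[Ch.~VI, VII]{Kna}. There is a polar decomposition $G_s=K\exp(\cl\fa^+)K$, where $K$ is compact and $\fa^+$ is a Weyl chamber in an abelian subalgebra $\fa$ of diagonalizable matrices. For $H\in\cl\fa^+$, let $N_H^+$ and $N_H^-$ be the connected subgroups belonging to the roots $\gamma$ with $\gamma(H)>0$ and $\gamma(H)<0$. Let $Z_H$ be the centralizer of $H$ in $G_s$ and $P_H^-:=Z_HN_H^-$. Then $P_H^-N_H^+$ is open and dense in $G_s$.

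Grouping the generalized weight spaces of the abelian algebra $\fz\oplus\fa$ according to the real parts of the weights, we get $V=\bigoplus_\varpi V_\varpi$, where the $\varpi$ are real linear forms on $\fz\oplus\fa$, and
\begin{equation}\label{eq_weights}
 \bigl\|\rme^{\pm Y}|_{V_\varpi}\bigr\|\leq C(1+|Y|)^{\dim V}\rme^{\pm\varpi(Y)}\qquad\mbox{for all }Y\in\fz\oplus\fa.
\end{equation}
If $Y=Z+H$ with $Z\in\fz$ and $H\in\cl\fa^+$, the subspaces
\begin{equation}\label{eq_filtration}
 F_\mu:=\bigoplus_{\varpi(Y)\leq\mu}V_\varpi,\qquad\mu\in\R,
\end{equation}
are invariant under $\exp(\fz\oplus\fa)$ and $P_H^-$. Indeed, $\exp(\fz\oplus\fa)$ and $Z_H$ commute with $Y$, and a root vector for $\gamma$ shifts the eigenvalues of $Y$ by $\gamma(H)$.

\subsection{A closing lemma}

Fix $h_0\in\inner\RC$. The next result turns long trajectories that contract vectors near $h_0x$ into a periodic trajectory that contracts $x$ itself. No rate of approach to $h_0x$ is required.

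\begin{proposition}\label{prop_closing}
Let $x\in V$, $y_n\to h_0x$ and $g_n=\Phi_{v_n}(t_n)$ with $t_n\to\infty$. Assume that
\begin{equation*}
 \limsup_{n\to\infty}\frac1{t_n}\log|g_ny_n|\leq-\beta\qquad\mbox{and}\qquad\limsup_{n\to\infty}\frac1{t_n}\log\omega(\rme^{\beta t_n}g_n)\leq R.
\end{equation*}
Then for all $\alpha<\beta$ and $R'>R$ there is $v\in\PC$, with a period $T$, such that $x\in E_\alpha(v)$, $\Sigma_\alpha(v)<R'$ and $\Phi_v(T)\in\inner S$.
\end{proposition}

\begin{proof}
\emph{Step 1}: We pass to a limiting filtration.

Splitting the equation for $\Phi_{v_n}$ into its central and semisimple parts, we can write
\begin{equation*}
 g_n=k_n\rme^{Y_n}k_n',\qquad Y_n=Z_n+H_n,
\end{equation*}
with $k_n,k_n'\in K$, $Z_n\in\fz$, $H_n\in\cl\fa^+$ and $|Y_n|=O(t_n)$. Along a subsequence, $k_n\to k$, $k_n'\to k'$ and $Y_n/t_n\to Y=Z+H$. Let $\mu_i$ be the numbers $\varpi(Y)$, each repeated $\dim V_\varpi$ times, and define $F_\mu$ by \eqref{eq_filtration}. By \eqref{eq_weights}, the singular values of $g_n$ are $\rme^{\mu_it_n+o(t_n)}$. Hence
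\begin{equation}\label{eq_sum}
 \sum_i(\mu_i+\beta)^+\leq R.
\end{equation}
The component of $k_n'y_n$ in $V_\varpi$ has norm at most $\rme^{-\varpi(Y)t_n+o(t_n)}|g_ny_n|$, which tends to $0$ if $\varpi(Y)>-\beta$. With $q:=k'h_0$, we conclude that $qx\in F_{-\beta}$.

\emph{Step 2}: We correct $g_n$ at both ends, so that it preserves the spaces $q^{-1}F_\mu$.

Write $h_0=z_0s_0$ with $z_0\in\exp\fz$ and $s_0\in G_s$. By density of $P_H^-N_H^+$, there is $s_1\in G_s$ near $s_0$ with $z_0s_1\in\inner\RC$ and
\begin{equation*}
 k's_0s_1k=p\nu,\qquad p\in P_H^-,\quad\nu\in N_H^+.
\end{equation*}
If $\gamma(H)>0$, then $\gamma(H_n)\to\infty$. Therefore $\nu_n:=\rme^{-H_n}\nu\rme^{H_n}$ tends to the identity, and
\begin{equation*}
 a_n:=(k_n')^{-1}\nu_n^{-1}q\ \to\ h_0,\qquad a_n':=z_0s_1kk_n^{-1}\ \to\ z_0s_1.
\end{equation*}
For large $n$, both elements lie in $\inner\RC$. So $m_n:=a_n'g_na_n$ lies in $\inner S$, and it equals $\Phi_{\tilde v_n}(T_n)$ for a control $\tilde v_n$ of period $T_n\in[t_n,t_n+2]$. Since $\nu\rme^{Y_n}=\rme^{Y_n}\nu_n$,
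\begin{equation*}
 qm_nq^{-1}=z_0^2\,k's_0s_1k\,\rme^{Y_n}\nu_n^{-1}=z_0^2\,p\,\rme^{Y_n}.
\end{equation*}
This matrix preserves every $F_\mu$. On the quotient of $F_\mu$ by the next smaller space of the filtration, $z_0^2p$ induces an invertible map independent of $n$, while all singular values of the map induced by $\rme^{Y_n}$ are $\rme^{\mu t_n+o(t_n)}$. Thus the eigenvalues on this quotient have modulus $\rme^{\mu t_n+o(t_n)}$. It follows that the Floquet exponents of $\tilde v_n$ converge to the $\mu_i$, and that $x\in q^{-1}F_{-\beta}\subset E_\alpha(\tilde v_n)$ for large $n$. By \eqref{eq_sum}, also $\Sigma_\alpha(\tilde v_n)<R'$ for large $n$.
\end{proof}

\section{Floquet exponents}\label{sec_floquet}

\subsection{The data-rate theorem}

We return to system \eqref{eq_cas}. The upper bound needs no hypothesis on the Lie algebra.

\begin{proposition}\label{prop_upper}
Assume that for each $x\in\R^d$ there are $v'\in\UC_0$, $t'\geq0$ and $v\in\PC$ with $\Phi_{v'}(t')x\in E_\alpha(v)+W$ and $\Sigma_\alpha(v)<R$. Then $h(\alpha)\leq R$.
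\end{proposition}

\begin{proof}
Let $x\in D$, write $\Phi_{v'}(t')x=x'+w$ with $x'\in E_\alpha(v)$, $w\in W$, and let $t$ be a large multiple of a period of $v$. The map $\psi(y):=\Phi_v(t)(\Phi_{v'}(t')y-w)$ belongs to $\AC_T$, where $T=t+t'$. If $g$ is its linear part and $C_d$ is the constant of Lemma \ref{lem_sv}(ii), then Lemma \ref{lem_sv}(i) gives, for large $t$,
\begin{equation*}
 \rme^{\alpha T}|\psi(x)|<\tfrac18,\qquad C_d\,\omega(\rme^{\alpha T}g)<\tfrac12\rme^{RT}.
\end{equation*}
The first inequality persists near $x$. By compactness, we find $\beta>\alpha$ and finitely many blocks $\chi_j$, with lengths $T_j$ and linear parts $L_j$, such that $C_d\,\omega(L_j)\leq\frac12\rme^{RT_j}$ for all $j$, and each $x\in D$ satisfies $|\chi_j(x)|\leq\frac14$ for some $j$.

Choose $\delta\in(0,\frac14]$ with $\delta\|L_j\|\leq\frac14$ for all $j$. A \emph{cell} is a closed ball of radius $\delta$ with center in $D$. Each cell is mapped into $\frac12D$ by some $\chi_j$, so it is served by a family of weight at most $1$. By Lemma \ref{lem_sv}(ii), its image is covered by at most $\frac12\rme^{RT_j}$ balls of radius $\delta$. We may assume that all of them meet the image, and then they are cells. Composing $\chi_j$ with families serving these cells, we see that if every cell can be served with weight at most $c$, then every cell can be served with weight at most $c/2$. Hence cells are null, and so is $D$. Lemma \ref{lem_kraft} concludes the proof.
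\end{proof}

For the lower bound, we introduce the following condition.
\begin{enumerate}
\item[(R)] The maps $\bar A(u)$, $u\in U_0$, on $\bar V=\R^d/W$ generate a reductive Lie algebra $\bar\fg$.
\end{enumerate}
It holds if these maps commute, and if they act irreducibly or completely reducibly. Nothing is required on $W$. We write $\bar S\subset\bar G$ for the semigroup and the group of the quotient system.

\begin{proposition}\label{prop_lower}
Assume (R). Let $\beta>\alpha$, $t_n\to\infty$, and let $\SC_n\subset\AC_{t_n}$ have at most $\rme^{Rt_n}$ elements. Suppose that the volume of
\begin{equation*}
 \bigl\{y\in D:|\psi(y)|>\rme^{-\beta t_n}\mbox{ for all }\psi\in\SC_n\bigr\}
\end{equation*}
tends to $0$. Then for all $x\in\R^d$ and $R'>R$ there is $v\in\PC$, with a period $T$, such that $x\in E_\alpha(v)+W$, $\Sigma_\alpha(v)<R'$ and $\bar\Phi_v(T)\in\inner\bar S$.
\end{proposition}

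\begin{proof}
Discard those $\psi\in\SC_n$ whose linear part $g$ satisfies $\omega(\rme^{\beta t_n}g)>t_n\rme^{Rt_n}$. By Lemma \ref{lem_sv}(iii), the points of $D$ that the discarded maps send into $\rme^{-\beta t_n}D$ have total volume at most $2^d/t_n$. So the remaining maps take care of all of $D$ except for a set whose volume tends to $0$. After scaling and projecting to $\bar V$, we obtain for every $\bar y\in\bar V$ points $\bar y_n\to\bar y$ and matrices $g_n=\Phi_{v_n}(t_n)$ with
\begin{equation}\label{eq_good}
 |\bar g_n\bar y_n|=O(\rme^{-\beta t_n}),\qquad\omega(\rme^{\beta t_n}g_n)\leq t_n\rme^{Rt_n}.
\end{equation}

Choose a composition series of $W$ for the family $A(u)$, $u\in U_0$. Let $V$ be the orthogonal direct sum of its factors and of $\bar V$. The family induces a block diagonal family on $V$ with the same Floquet exponents, and by Lemma \ref{lem_sv}(iv) the second estimate in \eqref{eq_good} remains valid on $V$. The Lie algebra $\fg$ generated on $V$ is reductive. Indeed, it maps onto a reductive algebra on each summand, by irreducibility or by (R). So $[\fg,\operatorname{rad}\fg]$ acts trivially on each summand, which means that the radical is central.

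Now apply Proposition \ref{prop_closing} on $V$ to the vector $\bar x\in\bar V\subset V$, using \eqref{eq_good} for $\bar y=h_0\bar x$. We get $v\in\PC$ with $\bar x\in\bar E_\alpha(v)$ and $\Sigma_\alpha(v)<R'$. The last assertion holds because the restriction homomorphism onto $\bar G$ is open.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
If system \eqref{eq_cas} satisfies (R), then for all $\alpha\geq0$
\begin{equation*}
 \Rm(\alpha)=\sup_{x\in\R^d}\ \inf\bigl\{\Sigma_\alpha(v)\ :\ v\in\PC,\ x\in E_\alpha(v)+W\bigr\}.
\end{equation*}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_red}, we may replace $\Rm$ by $h$. The inequality ``$\leq$'' is Proposition \ref{prop_upper} with $t'=0$. If $h(\alpha)<R$, then $N(T,\beta)\leq\rme^{RT}$ for some $\beta>\alpha$ and $T>0$. By \eqref{eq_submult}, Proposition \ref{prop_lower} applies with $t_n=nT$, and it shows that the right-hand side is at most $R$.
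\end{proof}

If the control vector fields are independent at $0$, then $U_0=\{0\}$ and (R) is automatic. We obtain the classical value under a condition that is weaker than stabilizability of the linearization, and that is also necessary.

\begin{corollary}\label{cor_indep}
Let $f_1(0),\ldots,f_m(0)$ be linearly independent, and let $\mu_1,\ldots,\mu_d$ be the eigenvalues of $A_0$. If all eigenvalues of $\bar A_0$ on $\R^d/W$ have real part less than $-\alpha$, then $\Rm(\alpha)=\sum_i(\operatorname{Re}\mu_i+\alpha)^+$. Otherwise, $\Rm(\alpha)=\infty$.
\end{corollary}

For bilinear systems, a much weaker form of stabilization requires the same rate.

\begin{corollary}
Consider a bilinear system satisfying (R), with $\zeta=0$. If a coder-controller of rate $R$ achieves $\limsup_{t\to\infty}\frac1t\log|x(t)|\leq-\beta$ for Lebesgue almost every $x(0)\in D$, then $R\geq\Rm(\alpha)$ for all $\alpha\in[0,\beta)$.
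\end{corollary}

\begin{proof}
Let $\SC_n$ consist of the maps $\Phi_u(n\tau)$ for the controls that the controller can produce on $[0,n\tau]$. For $\beta'\in(\alpha,\beta)$, $R_1>R$ and large $n$, these sets satisfy the hypothesis of Proposition \ref{prop_lower} with $\beta',R_1$ in place of $\beta,R$. Now use Theorem \ref{thm_main}.
\end{proof}

\subsection{Control sets on projective space}

Assume now that $\bar V\neq\{0\}$ and that the rank condition
\begin{equation}\label{eq_rank}
 \bar\fg x+\R x=\bar V\qquad\mbox{for all }x\in\bar V\setminus\{0\}
\end{equation}
holds. Then $\bar G$ is transitive on $\PP\bar V$, and $\bar\fg$ is irreducible, so (R) holds. The induced system on $\PP\bar V$ has a unique invariant control set $\CC$. This set is compact, satisfies $\bar S\CC\subset\CC$ and has nonempty interior, and every point of $\inner\CC$ is reachable from every point of $\PP\bar V$, see \cite{AKO} and \cite[Ch.~3, 7]{CKl}. Let $\ell$ be the largest dimension of a subspace $L\subset\bar V$ with $\PP L\subset\CC$. Denote the Floquet exponents on $\bar V$ by $\bar\lambda_1(v)\geq\bar\lambda_2(v)\geq\ldots$. The supremum over the states then reduces to a constraint on one exponent.

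\begin{theorem}\label{thm_rank}
Under \eqref{eq_rank}, we have $\Rm(\alpha)=\inf\{\Sigma_\alpha(v):v\in\PC,\ \bar\lambda_\ell(v)<-\alpha\}$.
\end{theorem}

\begin{proof}
Elements of $\inner\bar S$ map $\CC$ into $\inner\CC$, so there is $L$ of dimension $\ell$ with $\PP L\subset\inner\CC$. If $\bar\lambda_\ell(v)<-\alpha$, then $\bar E_\alpha(v)$ has codimension less than $\ell$ and meets $L$ nontrivially. Hence every vector of $\bar V$ can be steered into $\bar E_\alpha(v)$, and Proposition \ref{prop_upper} gives ``$\leq$''.

Conversely, let $h(\alpha)<R'$, and let $\bar x$ span a line in $\CC$. As in the proof of Theorem \ref{thm_main}, Proposition \ref{prop_lower} yields $v\in\PC$ with $\bar x\in\bar E_\alpha(v)$, $\Sigma_\alpha(v)<R'$ and $g:=\bar\Phi_v(T)\in\inner\bar S$. Let $\bar V=L_1\oplus\ldots\oplus L_p$ be the decomposition according to the moduli of the eigenvalues of $g$, in decreasing order. Let $L_i$ be the first summand in which $\bar x$ has a nonzero component. Its exponent is less than $-\alpha$. So it suffices to show that $\PP(L_1\oplus\ldots\oplus L_i)\subset\CC$, since then $\ell\geq\dim(L_1\oplus\ldots\oplus L_i)$ and $\bar\lambda_\ell(v)<-\alpha$.

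The $g$-orbit of $\R\bar x$ accumulates on $\PP L_i$, hence $\CC$ meets $\PP L_i$. Since $g\in\inner\bar S$ and $\bar G$ is transitive on a compact space, there is $\delta>0$ such that $\CC$ contains the $\delta$-neighborhood of $g\CC$. Thus no $\delta$-chain of $g$ leaves $\CC$. The set $\PP L_i$ is chain transitive for $g$ (see \cite[Ch.~4]{CK2}), so $\CC$ contains a neighborhood of it. The backward orbit of a point of $\PP(L_1\oplus\ldots\oplus L_i)$ with nonzero $L_i$-component approaches $\PP L_i$, so such a point lies in $\CC$. These points are dense, and $\CC$ is closed.
\end{proof}

If the bilinear system is controllable up to scalars, only the trace remains. For $v\in\PC$, let $\operatorname{Tr}(v):=\sum_i\lambda_i(v)$, which is the mean value of $\tr A(v(t))$.

\begin{corollary}\label{cor_trace}
Let $d\geq2$, and assume that every element of $\Sl(d,\R)$ has a positive multiple of the form $\Phi_v(t)$ with $v\in\UC_0$, $t\geq0$. Then:
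\begin{enumerate}
\item[(i)] If $f_i(0)\neq0$ for some $i$, then $\Rm(\alpha)=\bigl(d\alpha+\min_{u\in U_0}\tr A(u)\bigr)^+$.
\item[(ii)] Otherwise, $\Rm(\alpha)=\inf\{(d\alpha+\operatorname{Tr}(v))^+:v\in\PC,\ \lambda_d(v)<-\alpha\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) we have $W=\R^d$. In case (ii) we have $W=\{0\}$, and \eqref{eq_rank} holds with $\ell=d$. The inequalities ``$\geq$'' follow from Theorems \ref{thm_main} and \ref{thm_rank}, since $\Sigma_\alpha(v)\geq(d\alpha+\operatorname{Tr}(v))^+$.

For the converse, let $\lambda$ be the vector of Floquet exponents of some $v\in\PC$ with period $T$. We claim that each convex combination of permutations of $\lambda$ is, up to order, a limit of such vectors. The projections to $\Sl(d,\R)$ of the sets reachable up to time $t$ have interiors that increase to $\Sl(d,\R)$. So all elements of $\SO(d)$ are reachable in bounded time, up to bounded scalar factors. Write $\Phi_v(nT)=k_n\rme^{H_n}k_n'$ with $k_n,k_n'\in\SO(d)$ and $H_n$ diagonal, $H_n/(nT)\to\lambda$. For each permutation $\sigma$, a bounded multiple of $\rme^{\sigma H_n}$ is then reachable in time $nT+O(1)$. Products of these diagonal matrices prove the claim.

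Put $a:=\operatorname{Tr}(v)/d$. The combination $(a,\ldots,a)$ settles case (i), and also case (ii) if $a<-\alpha$. If $\lambda_d<-\alpha\leq a$, use $(a',\ldots,a',-\alpha-\eta)$ with small $\eta>0$ and the same sum of entries as $\lambda$. This vector lies on the segment from $(a,\ldots,a)$ to the average of the permutations of $\lambda$ that fix $\lambda_d$, and it gives the value $d\alpha+\operatorname{Tr}(v)+\eta$.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{A nonholonomic system with drift}

For $a\in\R$, consider
\begin{equation*}
 \dot x_1=u_1,\qquad\dot x_2=u_2,\qquad\dot x_3=ax_3+x_1u_2-x_2u_1.
\end{equation*}
If $a\geq0$, the linearization is not stabilizable. The bracket $[f_1,f_2](0)=2e_3$ gives $W=\R^3$, and by Corollary \ref{cor_indep}
\begin{equation*}
 \Rm(\alpha)=2\alpha+(a+\alpha)^+.
\end{equation*}
For Brockett's integrator, $a=0$, the rate is $3\alpha$.

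\subsection{A rotating saddle}

Let $0<a<b<\rho$ and $|u_1|\leq\rho$, and consider
\begin{equation}\label{eq_saddle}
 \dot x=\begin{pmatrix}a+b&-u_1\\u_1&a-b\end{pmatrix}x.
\end{equation}
For $u_1=\pm\rho$, the traceless parts generate compact one-parameter groups, and these together generate $\Sl(2,\R)$. So Corollary \ref{cor_trace}(ii) applies. We always have $\operatorname{Tr}(v)=2a$ and $\lambda_2(v)\geq a-b$, with equality for $v=0$. Hence
\begin{equation*}
 \Rm(\alpha)=2(a+\alpha)\quad\mbox{for }0\leq\alpha<b-a,\qquad\Rm(\alpha)=\infty\quad\mbox{for }\alpha\geq b-a.
\end{equation*}

Now add the term $u_2(1,1)^{\mathsf T}$, $|u_2|\leq1$, to \eqref{eq_saddle}. The linearization at $u=0$ becomes controllable, and the classical threshold for $\alpha=0$ is $a+b$. By Corollary \ref{cor_trace}(i), however, $\Rm(\alpha)=2(a+\alpha)$ for all $\alpha\geq0$. So the ratio of the classical threshold to $\Rm(0)$ can be arbitrarily large. The input $u_1$, which the linearization does not see, saves information by exchanging the stable and the unstable direction.

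\section{Orbits and escape rates}\label{sec_orbits}

In this section, we drop condition (R). Let $G$ be the connected Lie group generated by the matrices $\Phi_v(t)$, $v\in\UC_0$. Let $\Gamma_0:=G\ltimes W$ be the group of the maps $x\mapsto gx+w$, with a right Haar measure $m$. For $x\in\R^d$ and a nonempty, open, relatively compact set $\Omega\subset\Gamma_0$, we define the \emph{escape rate}
\begin{equation*}
 e_\beta(x,\Omega):=\liminf_{T\to\infty}\ -\frac1T\log\sup_{\psi\in\AC_T}m\bigl\{\gamma\in\Omega:|\psi(\gamma x)|\leq\rme^{-\beta T}\bigr\}.
\end{equation*}
It measures the largest fraction of a piece of the orbit $\Gamma_0x$ that one control can handle. The next result says that this is the only obstruction. In particular, the directions transverse to the orbits cost no information.

\begin{theorem}\label{thm_orbits}
For every system \eqref{eq_cas} and every $\alpha\geq0$,
\begin{equation*}
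 \Rm(\alpha)=\inf_{\beta>\alpha}\ \sup_{x,\Omega}\ e_\beta(x,\Omega).
\end{equation*}
\end{theorem}

\begin{proof}
We again work with $h$. Let $\alpha<\beta<\beta_1$. The set $\Omega x$ is bounded. By \eqref{eq_submult} and rescaling, for large $n$ there are $N(T,\beta_1)^n$ maps in $\AC_{nT}$ such that each of its points is sent into $\rme^{-\beta nT}D$ by one of them. Hence $e_\beta(x,\Omega)\leq\frac1T\log N(T,\beta_1)$, which proves ``$\geq$''.

For the converse, let $\alpha<\beta<\beta_1$ and $R>R'>\sup_{x,\Omega}e_{\beta_1}(x,\Omega)$. Blocks and null sets now refer to $\beta$ and $R$. By Lemma \ref{lem_kraft}, it suffices to show that $D$ is null. We do this in three steps.

\emph{Step 1}: We prove that every $\Gamma_0$-orbit is null.

The set $\bigcup_{t\leq1}\AC_t=\RC\times W$ contains a nonempty, open, relatively compact subset $\Omega'$ of $\Gamma_0$. Choose a nonempty open set $\Omega$ and a compact neighborhood $\Xi$ of the identity with $\Omega\,\Xi^{-1}\subset\Omega'$. An orbit is a countable union of sets of the form $\Xi x$, so it suffices to show that these are null.

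For arbitrarily large $T$ there is $\psi\in\AC_T$ such that $E:=\{\gamma\in\Omega:|\psi(\gamma x)|\leq\rme^{-\beta_1T}\}$ has measure at least $\rme^{-R'T}$. The maps $\psi\gamma$, $\gamma\in\Omega'$, are $\rme^{CT}$-Lipschitz, with $C$ independent of $T$. Take an $\rme^{-(C+\beta_1)T}$-dense subset of $\Xi x$ with at most $\rme^{C'T}$ points. Choose $\lceil T^2\rme^{R'T}\rceil$ elements $\gamma_j\in\Omega'$ independently at random, according to the normalized measure $m$. For $\xi\in\Xi$, the set $E\xi^{-1}\subset\Omega'$ has the same measure as $E$. So the probability that it contains no $\gamma_j$ is at most $\exp(-T^2/m(\Omega'))$. For large $T$, we can therefore choose the $\gamma_j$ such that each point of the finite subset is sent into $\rme^{-\beta_1T}D$ by some $\psi\gamma_j$. Then each point of $\Xi x$ is sent into $2\rme^{-\beta_1T}D$ by some $\psi\gamma_j$. These maps have lengths in $[T,T+1]$, so for large $T$ the associated blocks serve $\Xi x$. Their weight is at most $\lceil T^2\rme^{R'T}\rceil\rme^{-RT}$, which tends to $0$.

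\emph{Step 2}: We reduce the problem to the closure of one orbit.

Let $\Gamma$ be the connected Lie group generated by $\Gamma_0$ and the positive scalars. It contains all blocks, and $[\Gamma,\Gamma]\subset\Gamma_0$. Call a closed $\Gamma$-invariant set $Y\subset\R^d$ \emph{good} if $Y\cap D$ is null. For this it is enough that $Y\cap D$ is served by one family of weight less than $1$. Indeed, a block maps the points of $Y$ that it serves into $Y\cap D$, so the $n$-fold compositions of the members also serve $Y\cap D$. Since a family serves an open set and $D$ is compact, it follows that if the intersection of a chain of closed invariant sets is good, then so is a member of the chain.

Suppose that $\R^d$ is not good. By Zorn's lemma, there is a minimal closed invariant set $Y$ which is not good. Let $(O_j)$ be a countable base of nonempty relatively open subsets of $Y$. By minimality, each $Y\setminus\Gamma O_j$ is good. Hence these sets cannot cover $Y\cap D$. A point $y\in Y$ outside all of them satisfies $Y=\cl(\Gamma y)$.

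\emph{Step 3}: We prove that $Y$ is good, which is a contradiction.

Apply Lemma \ref{lem_alg} to $\Gamma$ and $y$, obtaining $Z$ and $\pi:Z\to\mathbb A$. Since $Y\subset\cl Z$ and $Z$ is open in $\cl Z$, the set $Y':=Y\setminus Z$ is closed. It is invariant and does not contain $y$, so it is good. Let $\FC_0$ be a family of weight less than $\frac14$ serving $Y'\cap D$. The points of $Y\cap D$ not served by $\FC_0$ form a compact set $Q\subset Z$.

Each fiber of $\pi$ lies in a $\Gamma_0$-orbit and is null by Step 1. So for $a\in\pi(Q)$ there is a family of weight less than $\frac14$ serving $Q\cap\pi^{-1}(a)$. By compactness of $Q$, it serves $Q\cap\pi^{-1}(O)$ for a neighborhood $O$ of $a$. Fix a translation invariant metric on $\mathbb A$. By Lebesgue's covering lemma, there is $\delta>0$ such that for every ball $\Delta\subset\mathbb A$ of radius $\delta$, the set
\begin{equation*}
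 Y_\Delta:=Y\cap D\cap\pi^{-1}(\Delta)
\end{equation*}
is served by a family of weight less than $\frac12$, consisting of $\FC_0$ and at most one of the families just found.

A block $\chi$ maps the points of $Y_\Delta$ that it serves into $Y_{\chi\Delta}$. As $\chi$ acts on $\mathbb A$ by a translation, $\chi\Delta$ is again a ball of radius $\delta$. By induction, every $Y_\Delta$ is served with weight less than $2^{-n}$ for all $n$, so it is null. Together with $Y'\cap D$, countably many of these sets cover $Y\cap D$. Hence $Y$ is good.
\end{proof}

\begin{remark}
Theorem \ref{thm_main} fails without (R). Consider
\begin{equation*}
 \dot x=\begin{pmatrix}-u_1&u_2\\0&4+5u_1\end{pmatrix}x,\qquad u\in[-1,1]^2.
\end{equation*}
If $s$ is the mean value of $v_1$, the Floquet exponents of $v\in\PC$ are $-s$ and $4+5s$. The condition $e_1\in E_0(v)$ forces $s>0$, so the right-hand side of \eqref{eq_main} is at least $4$ for $\alpha=0$.

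On the other hand, let $0<\beta<1$. On the $x_1$-axis, the control $u=(1,0)$ gives $e_\beta=0$. The other orbits are the two open half-planes. There, for $u_1=1$, the ratio $\xi=x_1/x_2$ satisfies $\dot\xi=-10\xi+u_2$, so any point of $\Omega x$ can be steered to the $x_2$-axis. Continuing with $u=(-1,0)$, we handle a subset of $\Omega x$ of area at least $c\,\rme^{-(1+\beta)T}$. Thus $e_\beta\leq1+\beta$, and Theorem \ref{thm_orbits} gives $\Rm(0)\leq1$. The sup-inf in \eqref{eq_main} charges the invariant axis for an expansion transverse to it, which the controller need not observe.
\end{remark}

\appendix

\section{Appendix}

\subsection{Singular values}

\begin{lemma}\label{lem_sv}
For $g\in\Gl(d,\R)$ the following statements hold:
\begin{enumerate}
\item[(i)] The function $\omega$ is submultiplicative, and $\lim_n\frac1n\log\omega(g^n)=\sum_i(\log|\mu_i|)^+$, where the $\mu_i$ are the eigenvalues of $g$.
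\item[(ii)] The image under $g$ of a ball of radius $\delta$ can be covered by $C_d\,\omega(g)$ closed balls of radius $\delta$, where $C_d=(2\sqrt d)^d$.
\item[(iii)] For every $w\in\R^d$, the set $\{y\in D:|gy+w|\leq1\}$ has volume at most $2^d/\omega(g)$.
\item[(iv)] If $g$ is block triangular in an orthonormal basis and $g'$ is its block diagonal part, then $\omega(g')\leq\omega(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(g)=\max_{0\leq k\leq d}\|\Lambda^kg\|$. With Gelfand's formula, this gives (i). It also gives (iv), since $\Lambda^kg'$ is a block diagonal part of $\Lambda^kg$. For (ii), enclose the image in a box with sides $2\delta\sigma_i(g)$ and cover the box by cubes of side $2\delta/\sqrt d$. In (iii), the $i$-th coordinate of $y$ in a basis of singular vectors is confined to an interval of length $2/\max(1,\sigma_i(g))$.
\end{proof}

\subsection{Algebraic hulls}

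\begin{lemma}\label{lem_alg}
Let $\Gamma$ be a connected Lie group of affine maps of $\R^d$, not necessarily closed, and let $y\in\R^d$. Then there are a locally closed $\Gamma$-invariant set $Z\ni y$, a connected abelian Lie group $\mathbb A$ on which $\Gamma$ acts by translations, and a continuous equivariant map $\pi:Z\to\mathbb A$ whose fibers are orbits of $[\Gamma,\Gamma]$.
\end{lemma}

\begin{proof}
Embed the affine group in $\Gl(d+1,\R)$, and let $\hat\Gamma$ be the identity component, in the usual topology, of the real Zariski closure of $\Gamma$. By a theorem of Chevalley \cite[Cor.~7.9]{Bor}, the Lie algebras of $\Gamma$ and $\hat\Gamma$ have the same derived algebra, and this algebra is algebraic. So $N:=[\Gamma,\Gamma]=[\hat\Gamma,\hat\Gamma]$ is the identity component of a real algebraic group.

The orbit $Z:=\hat\Gamma y$ and the subgroup $N\hat\Gamma_y$, where $\hat\Gamma_y$ is the stabilizer of $y$, are semialgebraic. A nonempty semialgebraic set has an interior point relative to its closure. By homogeneity, both sets are therefore locally closed. It follows that $Z$ is homeomorphic to $\hat\Gamma/\hat\Gamma_y$ and that $N\hat\Gamma_y$ is closed. This subgroup contains the commutators, so $\mathbb A:=\hat\Gamma/N\hat\Gamma_y$ is an abelian Lie group. The natural projection $\pi:Z\to\mathbb A$ has the stated properties.
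\end{proof}

\end{document}
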